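\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title[Critical measures: a short route]{Critical measures for vector energy:
a short route to the spectral curve and to the cubic family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mart\'{\i}nez-Finkelshtein and Silva characterized the critical measures of a
three-component logarithmic energy by means of a cubic equation. For a cubic
external field they also constructed a one-parameter family of such measures,
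whose support undergoes a phase transition.

We give short proofs of both results. The characterization follows, in both
directions, from the Cauchy--Pompeiu formula. In the cubic case we parametrize
the spectral curve rationally and obtain the support from the zero set of one
explicit function in the upper half plane. No deformation of a critical graph
and no numerical computation is needed. The transition occurs at the unique zero
of an elementary function.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{Historical background}

Non-hermitian orthogonality does not prescribe a contour for the zeros of the
orthogonal polynomials. Stahl \cite{St} and Gonchar and Rakhmanov \cite{GR}
showed that the zeros select a contour with a symmetry known as the
$S$-property. Mart\'{\i}nez-Finkelshtein and Rakhmanov \cite{MR} studied this
property through \emph{critical measures}, the stationary points of the energy
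under smooth deformations of the plane; see also \cite{KS}.

Multiple orthogonality leads to several interacting measures.
Mart\'{\i}nez-Finkelshtein and Silva \cite{MS} treated three of them, and their
main results form two groups. The first group, \cite[Theorems 1.2 and 1.3]{MS},
identifies the critical measures with the solutions of a cubic equation. The
proof there imports the regularity of the support from \cite{BBB}, and obtains
the converse from singular integrals and Mergelyan's theorem.

The second group, \cite[Theorems 1.12, 1.14 and 1.16]{MS}, concerns the field
$\re z^3$ and takes up most of that paper. It gives a family of critical
measures that joins the cases considered in \cite{DHK} and \cite{VFZ}. The proof
follows the whole critical graph of a quadratic differential on three sheets
through five ranges of the parameter. The zeros and signs of four integrals,
which control this evolution, are read from numerically computed graphs. The
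sequel \cite{MS2} relies on that analysis, and we know of no other proof.

Here we prove both groups of theorems without using any result of \cite{MS}.
For the first group, the first variation of the energy is written as the
$\bar\partial$-derivative of one locally integrable function. For the second,
the signs that matter come from a single differentiation formula,
\eqref{dJ} below, and the topology comes from the maximum principle.

Several ingredients have earlier sources. The first variation
\eqref{Dh} and its evaluation on Cauchy kernels are from \cite{MR,KS,MS}. That
stationarity amounts to the holomorphy of a quadratic expression in the gradient
is the familiar principle of the Hopf differential, or stress-energy tensor; see
\cite[Chapter 13]{SS} for logarithmic interactions. Our local description of the
support is a two-branch case of results in \cite{BR,MR,BBB}, and we prove it
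directly. Single-valued harmonic functions on spectral curves are central in
\cite{Be}, and rational parametrizations of such curves are used for instance in
\cite{BK}. The idea that the support lies on level lines of
$\re\int(\xi_j-\xi_k)\,dz$, and the formulas for the densities, belong to
\cite{MS}. The closest later work is \cite{MS3}, which builds vector critical
measures for the matrix model with external source, again by studying a
critical graph.

\subsection{Main results: general polynomial external fields}

For compactly supported measures on $\C$ write
\[
U^\mu(z)=\int\log\frac1{|x-z|}\,d\mu(x),\quad
C^\mu(z)=\int\frac{d\mu(x)}{x-z},\quad
I(\mu,\nu)=\int U^\mu\,d\nu .
\]
As distributions, $2\partial U^\mu=C^\mu$ and $\Delta U^\mu=-2\pi\mu$, where
$\partial=\partial/\partial z$. Planar Lebesgue measure is denoted by $m$, and
``a.e.''\ refers to it.

Let $\Phi_1,\Phi_2,\Phi_3$ be polynomials with $\Phi_1'-\Phi_2'=\Phi_3'$, and
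let $\phi_j=\re\Phi_j$. The energy of $\vec\mu=(\mu_1,\mu_2,\mu_3)$ is
\[
E(\vec\mu)=\sum_{j,k=1}^3a_{jk}I(\mu_j,\mu_k)+\sum_{j=1}^3\int\phi_j\,d\mu_j,
\qquad
A=(a_{jk})=\frac12\begin{pmatrix}2&1&1\\1&2&-1\\1&-1&2\end{pmatrix}.
\]
For $\alpha\in[0,1]$, the class $\mathcal M_\alpha$ consists of the triples of
compactly supported non-negative measures such that all $I(\mu_j,\mu_k)$ are
finite,
\begin{equation}\label{mass}
|\mu_1|+|\mu_2|=1,\qquad |\mu_1|+|\mu_3|=\alpha,\qquad |\mu_2|-|\mu_3|=1-\alpha,
\end{equation}
and the set $S=\bigcup_{j<k}(\supp\mu_j\cap\supp\mu_k)$ is finite. In \cite{MS}
the supports are also required to have zero area. We do not need this
assumption.

Let $\vec\mu^{\,t}$ be the image of $\vec\mu$ under $z\mapsto z+th(z)$, where
$t\in\C$. We call $\vec\mu$ \emph{critical} if
$E(\vec\mu^{\,t})-E(\vec\mu)=o(|t|)$ as $t\to0$ for every $h\in C^2(\C)$. Put
\begin{equation}\label{xi}
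\begin{aligned}
\xi_1&=\tfrac13(\Phi_1'+\Phi_2')+C^{\mu_1}+C^{\mu_2},\\
\xi_2&=-\tfrac13(\Phi_1'+\Phi_3')-C^{\mu_1}-C^{\mu_3},\\
\xi_3&=\tfrac13(\Phi_3'-\Phi_2')-C^{\mu_2}+C^{\mu_3},
\end{aligned}
\end{equation}
so that $\xi_1+\xi_2+\xi_3=0$, and define the polynomial
\begin{equation}\label{R}
R_{\vec\mu}(z)=\frac19\sum_{j,k=1}^3a_{jk}\Phi_j'(z)\Phi_k'(z)
-\sum_{j=1}^3\int\frac{\Phi_j'(x)-\Phi_j'(z)}{x-z}\,d\mu_j(x).
\end{equation}

\begin{thm}\label{thm:direct}
Let $\vec\mu\in\mathcal M_\alpha$ be critical and let $R=R_{\vec\mu}$. There is
a rational function $D$, with poles of order at most two, such that
$\xi_1,\xi_2,\xi_3$ are a.e.\ the three roots of
\begin{equation}\label{curve}
\xi^3-R(z)\xi+D(z)=0 .
\end{equation}
Each $\mu_j$ is supported on finitely many analytic arcs and is absolutely
continuous with respect to arclength. A pole $z_0$ of $D$, of order $n$, lies in
at least two of the supports. Along each of these supports the density is
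$|z-z_0|^{-n/3}(c_0+o(1))$ as $z\to z_0$, with $c_0>0$.
\end{thm}

\begin{thm}\label{thm:converse}
Let $\vec\mu\in\mathcal M_\alpha$, let $R$ be a polynomial and let $D$ be
rational. If $\xi_1,\xi_2,\xi_3$ are a.e.\ the three roots of \eqref{curve},
then $\vec\mu$ is critical. When the supports are finite unions of analytic
arcs, it is enough that each $\xi_j$ satisfy \eqref{curve}.
\end{thm}

In \cite[Theorem 1.3]{MS} the polynomial parts in \eqref{xi} are written as
$V_j'$ with $V_1'+V_2'+V_3'=0$. This is the same situation, with
$\vec\Phi=(V_1-V_2,\,V_1-V_3,\,V_3-V_2)$.

\subsection{Main results: the cubic case}

Now let $\Phi_1=\Phi_2=z^3$, $\Phi_3=0$ and $0\le\alpha<1/2$. Consider the
coefficients
\begin{equation}\label{RD}
R(z)=3z^4-3z-c,\qquad D(z)=-2z^6+3z^3+cz^2-3\alpha(1-\alpha),
\end{equation}
together with the condition
\begin{equation}\label{c}
c^3=-\frac{243}{64}\,(1-2\alpha)^4 .
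\end{equation}
For the real value of $c$, the curve \eqref{curve} has two real branch points
$a_1<b_1$, which merge when $\alpha=0$, and two others, $b_2$ and
$a_2=\overline{b_2}$. We take $b_2$ in the upper half plane $\C_+$.

\begin{thm}\label{thm:cubic}
For each $\alpha\in[0,1/2)$ there is a critical measure
$\vec\mu_\alpha=(\mu_1,\mu_2,\mu_3)\in\mathcal M_\alpha$ whose equation
\eqref{curve} is given by \eqref{RD} and \eqref{c}, with $c$ real. The support
of $\mu_2$ is $\gamma\cup\bar\gamma$, where $\gamma$ is an analytic arc in
$\C_+$ from $b_2$ to a real point $a_*<b_1$, and $\bar\gamma$ is its mirror
image. There is $\alpha_c\in(0,1/2)$ with the following properties.
\begin{itemize}
\item If $\alpha<\alpha_c$, then $\mu_3=0$, $\supp\mu_1=[a_1,b_1]$, and
$\supp\mu_2$ is a single analytic arc disjoint from $[a_1,b_1]$. (For $\alpha=0$
the interval is a point and $\mu_1=0$.)
\item If $\alpha>\alpha_c$, then $a_1<a_*<b_1$, $\supp\mu_1=[a_*,b_1]$ and
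$\supp\mu_3=[a_1,a_*]$.
\end{itemize}
The point $a_*$ is the only solution $z\le b_1$ of
\begin{equation}\label{cond}
\re\int_{b_2}^{z}(\xi_1(s)-\xi_3(s))\,ds=0,
\end{equation}
where the path runs in $\C_+\setminus\gamma$. The value $\alpha_c$ is the only
$\alpha$ for which $z=a_1$ satisfies \eqref{cond}.
\end{thm}

The introduction of \cite{MS} prints this condition with an imaginary part. The
real part is what is used in \cite[Section 4]{MS}.

\begin{thm}\label{thm:genus}
Suppose that the coefficient $D$ of a critical measure in $\mathcal M_\alpha$
for the cubic field is a polynomial. Then \eqref{RD} holds with some $c\in\C$,
and the curve has genus zero if and only if \eqref{c} holds.
\end{thm}

This is the second half of \cite[Theorem 1.12]{MS}, which also deals with
polynomial $D$. For $\alpha=0$ the component $\xi=-z^2$ splits off, and the
genus is that of the remaining component.

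\begin{thm}\label{thm:equilibrium}
There is a contour $\Gamma\supset\supp\mu_2$ that extends to infinity with
angles $\pm2\pi/3$ and meets $\R$ only at $a_*$, such that $\vec\mu_\alpha$ is
the unique minimizer of $E$ among the $\vec\nu\in\mathcal M_\alpha$ with
\[
\supp\nu_1\subset[a_*,\infty),\qquad\supp\nu_2\subset\Gamma,\qquad
\supp\nu_3\subset(-\infty,a_*].
\]
\end{thm}

The analysis in \cite{MS} also describes the trajectories that carry no mass.
They are used in \cite{MS2}, but they do not enter these theorems and we do not
study them.

\subsection{Structure of the rest of the paper}

Section~\ref{sec:general} proves Theorems~\ref{thm:direct} and
\ref{thm:converse}. In Section~\ref{sec:cubic} we prove Theorem~\ref{thm:genus},
and we reduce Theorems~\ref{thm:cubic} and \ref{thm:equilibrium} to
Proposition~\ref{prop:main}, a statement about one level set. That proposition
is proved in Section~\ref{sec:level}.

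\section{Critical vector-valued measures}\label{sec:general}

Only the values of $h$ on the supports matter, so we may take $h$ with compact
support. Its difference quotients are then bounded, and expanding the logarithm
gives $E(\vec\mu^{\,t})-E(\vec\mu)=\re(t\mathcal D_h)+O(|t|^2)$, where
\begin{equation}\label{Dh}
\mathcal D_h=-\sum_{j,k}a_{jk}\iint\frac{h(x)-h(y)}{x-y}\,d\mu_j(x)\,d\mu_k(y)
+\sum_j\int\Phi_j'h\,d\mu_j .
\end{equation}
Hence $\vec\mu$ is critical exactly when $\mathcal D_h=0$ for all
$h\in C_c^2(\C)$.

\begin{lem}\label{lem:pompeiu}
Let $\vec\mu\in\mathcal M_\alpha$ and
$F=\frac12(\xi_1^2+\xi_2^2+\xi_3^2)-R_{\vec\mu}$. Then
$\xi_j\in L^2_{\rm loc}(m)$, $F(z)\to0$ as $z\to\infty$, and
\[
\mathcal D_h=\frac1\pi\int F\,\bar\partial h\,dm,\qquad h\in C^2_c(\C).
\]
\end{lem}

\begin{proof}
For a disk $\mathcal B$ and distinct $x,y\in\mathcal B$,
\begin{equation}\label{kernel}
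\int_{\mathcal B}\frac{dm(z)}{|x-z|\,|y-z|}
\le M_{\mathcal B}\Big(1+\log^+\frac1{|x-y|}\Big).
\end{equation}
To see this, restrict by symmetry to $|z-x|\le|z-y|$. There
$|z-y|\ge\max(|z-x|,|x-y|/2)$, and polar coordinates about $x$ give the bound.
The right side of \eqref{kernel} is integrable against $\mu_j\times\mu_k$,
because the energies are finite. This shows that $C^{\mu_j}\in L^2_{\rm loc}$,
and it justifies the use of Fubini's theorem below.

The Cauchy--Pompeiu formula gives
\[
h(x)=\frac1\pi\int\frac{\bar\partial h(z)}{x-z}\,dm(z),\qquad
\frac{h(x)-h(y)}{x-y}=-\frac1\pi\int\frac{\bar\partial h(z)\,dm(z)}{(x-z)(y-z)} .
\]
Inserting this in \eqref{Dh}, we get
$\mathcal D_h=\frac1\pi\int\widetilde F\,\bar\partial h\,dm$ with
\[
\widetilde F(z)=\sum_{j,k}a_{jk}C^{\mu_j}(z)C^{\mu_k}(z)
+\sum_j\int\frac{\Phi_j'(x)}{x-z}\,d\mu_j(x).
\]
This function tends to zero at infinity. Finally, let $\vec C=(C^{\mu_j})_j$ and
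$\vec f=\frac13\vec\Phi'+\vec C$. By \eqref{xi} we have
$\vec\xi=(f_1+f_2,\,-f_1-f_3,\,f_3-f_2)$. Since
$A\vec\Phi'=\frac32\vec\Phi'$, it follows that
\[
\tfrac12\sum_j\xi_j^2=\vec f^{\,T}A\vec f
=\tfrac19\vec\Phi'^{\,T}A\vec\Phi'+\vec\Phi'^{\,T}\vec C+\vec C^{\,T}A\vec C .
\]
Comparison with \eqref{R} gives $\widetilde F=F$.
\end{proof}

Weyl's lemma and Liouville's theorem now yield the following criterion.

\begin{cor}\label{cor:criterion}
A measure $\vec\mu\in\mathcal M_\alpha$ is critical if and only if
$\frac12\sum_j\xi_j^2$ coincides a.e.\ with an entire function. That function is
then $R_{\vec\mu}$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The three roots of \eqref{curve} satisfy $\frac12\sum\xi_j^2=R$, so the first
assertion follows from Corollary~\ref{cor:criterion}.

Suppose now only that each $\xi_j$ is a root. Where $\xi_j\ne\xi_k$, subtracting
the two equations gives $R=\xi_j^2+\xi_j\xi_k+\xi_k^2=\frac12\sum_i\xi_i^2$. So
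it remains to exclude that $R\not\equiv0$ and all $\xi_j$ vanish on some
components of the complement of the supports. In that case $D\equiv0$. The union
of these components is bounded, since $\xi_1$ has the term $-1/z$ at infinity.
Across each boundary arc of its closure some $\xi_j$ jumps from $0$ to
$\pm\sqrt R$. As $\xi_j$ is the $\partial$-derivative of a real, locally
Lipschitz function, $\re(\sqrt R\,dz)=0$ along that arc. We obtain a Jordan
curve made of finitely many arcs of trajectories of $-R\,dz^2$. By
Teichm\"uller's lemma \cite[Theorem 14.1]{Strebel}, no such curve exists for a
nonzero polynomial $R$.
\end{proof}

We will use the total potentials $W_j=2\sum_ka_{jk}U^{\mu_k}+\phi_j$. By
\eqref{xi},
\begin{equation}\label{W}
2\partial W_1=\xi_1-\xi_2,\qquad2\partial W_2=\xi_1-\xi_3,\qquad
2\partial W_3=\xi_3-\xi_2 .
\end{equation}
The remaining function $\xi_{4-j}$ does not involve $\mu_j$.

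\begin{proof}[Proof of Theorem~\ref{thm:direct}]
\emph{The equation.} Let $D=-\xi_1\xi_2\xi_3$. Since $\sum\xi_j=0$ and
$\frac12\sum\xi_j^2=R$, the $\xi_j$ are a.e.\ the three roots of \eqref{curve}.
In particular $D=R\xi_j-\xi_j^3$ for each $j$. Near any point outside $S$ one of
the $\xi_j$ is holomorphic, so $D$ agrees a.e.\ with a function holomorphic in
$\C\setminus S$.

The function $|D|^{2/3}$ is subharmonic off $S$. It is locally integrable on
$\C$, because it is at most $\frac13\sum|\xi_j|^2$. For $z_0\in S$, the mean
value inequality on the disk with center $z$ and radius $|z-z_0|$ gives
$D(z)=o(|z-z_0|^{-3})$. Thus $D$ has at most a double pole at $z_0$. It grows
polynomially at infinity, so it is rational.

The discriminant $4R^3-27D^2$ does not vanish identically. Otherwise the roots
would be $\eta,\eta,-2\eta$ with $\eta$ rational and $3\eta^2=R$. They would then
be polynomials, whereas $\xi_1$ has the term $-1/z$ at infinity. Let $Z$ be the
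finite set consisting of $S$ and the zeros of the discriminant.

\emph{The support away from $Z$.} Let $z_0\in\supp\mu_j\setminus Z$. Near $z_0$
the other two measures vanish, so $W_j$ is superharmonic and $\xi_{4-j}$ is
holomorphic. By \eqref{W},
\[
(2\partial W_j)^2=4R-3\xi_{4-j}^2=:Q_j\quad\text{a.e.}
\]
Here $Q_j$ is holomorphic, and $Q_j(z_0)\ne0$ because it is the squared
difference of two distinct roots. In the coordinate
$\zeta=\int_{z_0}^z\sqrt{Q_j}\,dz$ we have $2\partial_\zeta W_j=\pm1$ a.e.
Therefore, on a small square, $W_j$ depends only on $\re\zeta$ and has slope
$\pm1$ a.e. It is concave, and it is not harmonic near $z_0$. Consequently
\begin{equation}\label{local}
W_j=\mathrm{const}-|\re\zeta|,\qquad
d\mu_j=\frac1{2\pi}|Q_j|^{1/2}\,|dz|\quad\text{on the arc }\re\zeta=0 ,
\end{equation}
and this arc is all of $\supp\mu_j$ near $z_0$.

\emph{The support near $z_0\in Z$.} Put $z=z_0+t^6$. For small $\varepsilon$ the
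roots of \eqref{curve} become functions $\eta_1,\eta_2,\eta_3$ that are
holomorphic and distinct in $0<|t|<2\varepsilon$. They are $O(|t|^{-4})$, so the
primitives $f_{ab}(t)=\int_0^t(\eta_a-\eta_b)\,dz$ are holomorphic in the whole
disk. By \eqref{local}, the preimage of $\supp\mu_j$ is a closed one-dimensional
submanifold of the punctured disk. Along each of its components, $\xi_{4-j}$ is
one fixed $\eta_i$. The component is therefore a component of a level set of one
$\re f_{ab}$ in the punctured disk.

No component lies in $|t|<\varepsilon$, since its closure would be a Jordan
curve on which the non-constant harmonic function $\re f_{ab}$ is constant. By
compactness, only finitely many components meet $|t|=\varepsilon$. Those that
come arbitrarily close to $0$ lie in the sets $\re f_{ab}=0$, which near $0$
consist of finitely many analytic arcs ending at $0$.

It follows that $\supp\mu_j$ is a finite union of analytic arcs. A measure of
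finite energy has no atoms, so \eqref{local} describes $\mu_j$ completely.

\emph{The poles.} We have seen that the poles of $D$ lie in $S$. At a pole of
order $n$ the roots are asymptotic to the three cube roots of $-D$. Hence
$|Q_j|^{1/2}\sim\sqrt3\,|D|^{1/3}$, and \eqref{local} gives the stated behavior
of the density.
\end{proof}

\begin{remark}
Formula \eqref{local} shows that along $\supp\mu_j\setminus Z$ the potential
$W_j$ is locally constant and has equal normal derivatives on the two sides. It
also shows that these arcs lift to trajectories of $-(4R-3\xi^2)\,dz^2$ on the
curve \eqref{curve}. These are the $S$-property and the quadratic differential
of \cite[Theorems 1.8 and 1.9]{MS}.
\end{remark}

\section{The cubic case}\label{sec:cubic}

\subsection{The spectral curve and its parametrization}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
By \eqref{R} and \eqref{mass}, $R=3z^4-3z-c$ for some $c\in\C$. With
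$w=\xi+z^2$, equation \eqref{curve} becomes
\[
w^3-3z^2w^2+(3z+c)w+(D+2z^6-3z^3-cz^2)=0 .
\]
By \eqref{xi} and \eqref{mass}, the product of the three roots $w$ tends to
$3\alpha(1-\alpha)$ at infinity. So the last bracket, being a polynomial, equals
$-3\alpha(1-\alpha)$. This is \eqref{RD}. The equation can now be written as
\begin{equation}\label{weier}
3\big(zw-\tfrac12\big)^2=w^3+cw+\tfrac34(1-2\alpha)^2 .
\end{equation}
Apart from the component $w=0$, present when $\alpha=0$, this curve is
birational to the cubic $3Y^2=w^3+cw+\frac34(1-2\alpha)^2$. The cubic has genus
zero exactly when its right side has a multiple root, and this is \eqref{c}.
\end{proof}

From now on $c$ is the real solution of \eqref{c}. Let
\[
\kappa=\frac1{1-2\alpha}\in[1,\infty),\qquad\lambda=(3\kappa)^{-1/3},
\qquad\text{so that}\quad c=-\tfrac{27}4\lambda^4 .
\]
The curve \eqref{weier} is parametrized by $z=\lambda X(u)$ and $w=w(u)$, where
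\begin{equation}\label{param}
X(u)=u+\frac{\kappa-u}{2(u^2-1)},\qquad w(u)=3\lambda^2(u^2-1).
\end{equation}
Indeed, $zw-\frac12=u(2u^2-3)/(2\kappa)$, and the right side of \eqref{weier}
equals $3u^2(2u^2-3)^2/(4\kappa^2)$. We write $x=z/\lambda$ throughout. Then
$X(u)=x$ becomes
\begin{equation}\label{ucubic}
u^3-xu^2-\tfrac32u+x+\tfrac\kappa2=0 .
\end{equation}
For $\alpha=0$ this equation has the additional constant root $u=1$, which
corresponds to $w=0$. As $z\to\infty$ the roots of \eqref{ucubic} behave like
$x$, $1+\frac{\kappa-1}{4x}$ and $-1-\frac{\kappa+1}{4x}$. The corresponding
values of $w$ are, up to $O(z^{-2})$,
\begin{equation}\label{winf}
3z^2-\frac1z,\qquad\frac\alpha z,\qquad\frac{1-\alpha}z .
\end{equation}
These are distinct, so the roots of \eqref{ucubic} give all three roots of
\eqref{weier}.

By Vieta's formulas, \eqref{ucubic} has roots $t,t,\hat t$ exactly when
\begin{equation}\label{double}
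\hat t=-\frac t2-\frac3{4t},\qquad x=\frac{3t}2-\frac3{4t},\qquad
\kappa=K(t):=t^3-\frac{3t}2+\frac3{2t}.
\end{equation}
We also have
\[
K'(t)=\frac{3(2t^2+1)(t^2-1)}{2t^2},\qquad
X'(u)=\frac{u\,(K(u)-\kappa)}{(u^2-1)^2}.
\]
The function $K$ is odd. On $(0,\infty)$ it falls from $+\infty$ to $K(1)=1$ and
then rises to $+\infty$. So the quartic equation $K(t)=\kappa$ has two real
roots $0<t_a\le1\le t_b$, which coincide only for $\alpha=0$, and two simple
non-real roots. The map $t\mapsto x$ in \eqref{double} is increasing on
$(0,\infty)$ and sends $\C_+$ into $\C_+$. The four roots therefore give the
points $a_1\le b_1$ and $a_2,b_2$. In particular $b_2$ is the only branch point
in $\C_+$, and it is of square root type.

\begin{lem}\label{lem:roots}
For $z\in\C_+$ exactly two roots $u',u''$ of \eqref{ucubic} lie in $\C_+$. The
third root, $u_2$, is holomorphic in $\C_+$, is continuous up to $\R$, and tends
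to $1$ at infinity. For real $z$ the other two roots are distinct continuous
functions $r(z)$ and $q(z)$. The function $r$ is increasing, $r<-1$, and
\begin{enumerate}
\item[(a)] $-1<q<u_2\le1$ for $z<a_1$;
\item[(b)] $q=\overline{u_2}$ on $[a_1,b_1]$, and $\im q>0$ on $(a_1,b_1)$;
\item[(c)] $1\le u_2<q$ for $z>b_1$, and there $u_2$ is non-increasing;
\item[(d)] $q+u_2=x-r>0$ on $\R$.
\end{enumerate}
\end{lem}

\begin{proof}
For $z\in\C_+$ no root is real, apart from the constant root when $\alpha=0$. So
the number of roots in $\C_+$ does not depend on $z$, and the expansions at
infinity show that it is two. The third root is simple, hence holomorphic. It
extends continuously to $\R$, because its cluster set at a real point is finite
and connected.

On $(-\infty,-1)$ the function $X$ increases from $-\infty$ to $+\infty$. This
defines $r$, which is a simple root for all real $z$ and so never equals $u_2$.
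Let $\alpha>0$. On $(-1,1)$ the function $X$ rises from $-\infty$ to
$a_1/\lambda$ and falls back to $-\infty$. On $(1,\infty)$ it falls from
$+\infty$ to $b_1/\lambda$ and rises back to $+\infty$. This gives (a)--(c). For
$\alpha=0$ these statements hold as well, since $u_2\equiv1$ and $X$ increases
on $(-1,\infty)$ with $X(1)=a_1/\lambda$. Finally,
$x-r=(\kappa-r)/(2(r^2-1))>0$.
\end{proof}

By (b) and (d), the function
\[
\varrho(z)=\tfrac1\pi\im w(q(z)),\qquad z\in\R,
\]
is positive on $(a_1,b_1)$ and zero elsewhere. Next, let
\[
H(u)=\frac1\kappa\re\Big(\frac{u^3}3-\frac u2\Big)
-\alpha\log|u-1|-(1-\alpha)\log|u+1| ,
\]
where the middle term is absent for $\alpha=0$. Differentiation gives
$2\partial_uH=(u^2-1)X'(u)/\kappa=w\,dz/du$. Hence every local branch $u(z)$ of
a root satisfies
\begin{equation}\label{dH}
2\partial H(u(z))=w(u(z)).
\end{equation}
Our main objects are the functions
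\[
v=|H(u')-H(u'')|\quad\text{on }\C_+\cup\R,\qquad
g=H(q)-H(r)\quad\text{on }\R .
\]
The function $v$ is continuous and does not depend on the order of $u'$ and
$u''$. It has the following local descriptions.

\begin{enumerate}
\item[(V1)] Near a point of $\C_+\setminus\{b_2\}$ we have $v=|\psi|$, where
$\psi=H(u')-H(u'')$ is harmonic. Its gradient does not vanish, since
$2\partial\psi=3\lambda^2(u'-u'')(u'+u'')$ and $u'+u''\in\C_+$.
\item[(V2)] Near $b_2$ this derivative is $(z-b_2)^{1/2}$ times a non-vanishing
holomorphic function. So $v=|\re\zeta^{3/2}|$ in a conformal coordinate $\zeta$,
and three analytic arcs of $\{v=0\}$ leave $b_2$.
\item[(V3)] Near a real point we label the roots so that $(u',u'')=(q,r)$ on
$\R$. By \eqref{dH}, $\psi$ is of class $C^1$ up to $\R$. On $\R$ we have
$\psi=g$ and $\partial_y\psi=-\pi\varrho$, where $y=\im z$. If $g(a)=0$ and
$g'(a)\neq0$, then near $a$ the set $\{v=0\}$ is a single $C^1$ arc transversal
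to $\R$.
\item[(V4)] Near infinity we can take $2\partial\psi=3z^2+O(1/z)$, by
\eqref{winf}. So $\psi$ has exactly three zeros on each large semicircle, all
simple. They form three arcs with asymptotic angles $\pi/6$, $\pi/2$ and
$5\pi/6$.
\end{enumerate}

\subsection{From a level line to the equilibrium measure}

\begin{lem}\label{lem:measures}
Suppose that an arc $\gamma$ of $\{v=0\}$ runs in $\C_+$ from $b_2$ to a real
point $a$ with $g'(a)\ne0$. Then $g'(a)<0$. Moreover, the measures
\begin{equation}\label{measures}
\begin{gathered}
d\mu_1=\varrho\,|dz|\ \text{ on }[a,\infty),\qquad
d\mu_3=\varrho\,|dz|\ \text{ on }(-\infty,a],\\
d\mu_2=\tfrac1{2\pi}|w(u')-w(u'')|\,|dz|\ \text{ on }\gamma,
\text{ extended by symmetry to }\bar\gamma,
\end{gathered}
\end{equation}
form a critical measure in $\mathcal M_\alpha$ with coefficients \eqref{RD}.
\end{lem}

\begin{proof}
The domain $\C_+\setminus\gamma$ is simply connected and contains no branch
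point. So the roots $u',u''$ are holomorphic there. We call them $u_1$ and
$u_3$, where $u_1\to\infty$ and $u_3\to-1$ at infinity. They are interchanged
across $\gamma$. By continuity from $\pm\infty$, their real boundary values are
\begin{equation}\label{labels}
(u_1,u_3)=(q,r)\quad\text{for }z>a,\qquad(u_1,u_3)=(r,q)\quad\text{for }z<a .
\end{equation}
Put $H_j(z)=H(u_j(z))$ and $H_j(\bar z)=H_j(z)$. Since $v=0$ on $\gamma$, the
$H_j$ are continuous on $\C$. They have locally bounded gradients and are
harmonic off $\R\cup\gamma\cup\bar\gamma$. By Green's formula, $\Delta H_j$ is
the measure given by the jump of the normal derivative across these curves.

On $\R$ the jump is $2\partial_yH_j=-2\im w(u_j)$. It equals $-2\pi\varrho$,
$2\pi\varrho$ or $0$ according as the root is $q$, $u_2$ or $r$.

Across $\gamma$ the functions $H_2$ and $H_1+H_3$ are harmonic, and
$|H_1-H_3|=v$. Let $\epsilon$ be the sign of $g'(a)$. By \eqref{labels},
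$H_1-H_3$ has the sign $\epsilon$ at the real points near $a$, on both sides of
$a$. By (V1) and (V3) this sign persists along each side of $\gamma$. Thus
$H_1-H_3=\epsilon v$ near $\gamma\setminus\{b_2\}$. The jump of the normal
derivative of $v$ is $2|w(u')-w(u'')|$. Altogether,
\[
\Delta H_1=2\pi(\epsilon\mu_2-\mu_1),\qquad
\Delta H_2=2\pi(\mu_1+\mu_3),\qquad
\Delta H_3=-2\pi(\epsilon\mu_2+\mu_3).
\]
By \eqref{winf} and \eqref{dH}, up to bounded terms at infinity,
\[
H_1=\re z^3-\log|z|,\qquad H_2=\alpha\log|z|,\qquad H_3=(1-\alpha)\log|z| .
\]
If $\epsilon=1$, then $H_3$ is superharmonic on $\C$ and tends to $+\infty$,
contrary to the minimum principle. Hence $\epsilon=-1$.

An entire harmonic function of logarithmic growth is constant. Therefore, up to
additive constants,
\begin{equation}\label{HU}
H_1=\re z^3+U^{\mu_1}+U^{\mu_2},\qquad H_2=-U^{\mu_1}-U^{\mu_3},\qquad
H_3=U^{\mu_3}-U^{\mu_2}.
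\end{equation}
Comparing the logarithmic terms gives \eqref{mass}. The densities are bounded
and the supports can meet only at $a$, so $\vec\mu\in\mathcal M_\alpha$.
Differentiating \eqref{HU}, we find $\xi_j=w(u_j)-z^2$ in
$\C_+\setminus\gamma$, and the conjugate identity in the lower half plane. So
the $\xi_j$ are the three roots of \eqref{curve}, and $\vec\mu$ is critical by
Theorem~\ref{thm:converse}.
\end{proof}

The next proposition supplies the arc $\gamma$. It is proved in
Section~\ref{sec:level}.

\begin{prop}\label{prop:main}
The function $g$ has exactly one zero $a_*$ in $(-\infty,b_1]$. It satisfies
$a_*<b_1$ and $g'(a_*)<0$. There is $\alpha_c\in(0,1/2)$ such that $a_*-a_1$ has
the sign of $\alpha-\alpha_c$.

One of the three arcs of $\{v=0\}$ that leave $b_2$ ends at $a_*$. The other two
go to infinity in $\C_+$ with angles $\pi/2$ and $5\pi/6$, and $v>0$ in the
domain $\Omega$ between them.
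\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Apply Lemma~\ref{lem:measures} to the arc $\gamma$ that ends at $a_*$. The
supports can be read from \eqref{measures}. If $\alpha<\alpha_c$, the three
roots are real and simple at $a_*$. Then the function $\psi$ in (V3) is harmonic
and even in $y$ in a full neighborhood of $a_*$, so $\gamma\cup\bar\gamma$ is
analytic there too. Finally, the left side of \eqref{cond} is $H_1(z)-H_3(z)$,
which equals $\pm g(z)$ for real $z$. This gives the characterizations of $a_*$
and $\alpha_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equilibrium}]
The domain $\Omega$ contains the far part of the ray $\arg z=2\pi/3$. There
$H_1-H_3>0$, so $H_1-H_3>0$ throughout $\Omega$. Continue $\gamma$ from $b_2$ by
a simple arc in $\Omega$ that ends along this ray. Let $\Gamma$ be the resulting
curve together with its mirror image.

By \eqref{HU} there are constants with $l_1=l_2+l_3$ and
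\[
W_1-l_1=H_1-H_2,\qquad W_2-l_2=H_1-H_3,\qquad W_3-l_3=H_3-H_2 .
\]
Thus $W_2\ge l_2$ on $\Gamma$, with equality on $\supp\mu_2$. By \eqref{labels},
the function $e=H(q)-H(u_2)$ equals $W_1-l_1$ on $[a_*,\infty)$ and $W_3-l_3$ on
$(-\infty,a_*]$. It vanishes on $[a_1,b_1]$ by Lemma~\ref{lem:roots}(b).
Elsewhere $e'=3\lambda^2(q-u_2)(q+u_2)$, which by the same lemma is negative for
$z<a_1$ and positive for $z>b_1$. Hence $e\ge0$ on $\R$.

Let $\vec\nu$ be as in the theorem and put $\delta_j=\nu_j-\mu_j$. By
\eqref{mass}, $\delta_1(\C)=-\delta_2(\C)=-\delta_3(\C)$, so
$\sum l_j\delta_j(\C)=0$. Writing $I(\delta)=I(\delta,\delta)$, we get
\[
E(\vec\nu)-E(\vec\mu)=\sum_j\int(W_j-l_j)\,d\nu_j
+\tfrac12\big[I(\delta_1+\delta_2)+I(\delta_1+\delta_3)+I(\delta_2-\delta_3)\big].
\]
The integrals are non-negative. If $\delta$ is the difference of two compactly
supported positive measures of finite energy and equal mass, then
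$I(\delta)\ge0$, with equality only for $\delta=0$ \cite[Lemma I.1.8]{ST}. Hence
$E(\vec\nu)\ge E(\vec\mu)$. Equality forces $\delta_1=-\delta_2=-\delta_3$.
These measures are then concentrated at $a_*$, and they vanish because they have
no atoms.
\end{proof}

\section{Structure of the level set in the cubic case}\label{sec:level}

\subsection{The values at the real branch points}

\begin{lem}\label{lem:J}
For every $\alpha\in[0,1/2)$ we have $g(b_1)<0$. There is
$\alpha_c\in(0,1/2)$ such that $g(a_1)$ has the sign of $\alpha-\alpha_c$.
\end{lem}

\begin{proof}
For $t>0$ take $\kappa=K(t)$ and $\hat t$ as in \eqref{double}, and set
$J(t)=\kappa(H(t)-H(\hat t))$. Explicitly,
\[
J(t)=\frac{t^3-\hat t^{\,3}}3-\frac{t-\hat t}2
-\frac{\kappa-1}2\log\Big|\frac{t-1}{\hat t-1}\Big|
-\frac{\kappa+1}2\log\Big|\frac{t+1}{\hat t+1}\Big| .
\]
At $a_1$ and $b_1$ the root $q$ is the double root and $r$ is the simple one. So
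$\kappa g(a_1)=J(t_a)$ and $\kappa g(b_1)=J(t_b)$. Since
$K(t)-1=O((t-1)^2)$, the function $J$ is continuous at $t=1$, and
\[
J(1)=-\tfrac9{64}-\log8<0 .
\]

Regard $X$ and $\kappa H$ as functions of the real variables $u$ and $\kappa$.
Then
\[
\partial_u(\kappa H)=(u^2-1)\partial_uX,\qquad
\partial_\kappa(\kappa H)=-\tfrac12\log|u^2-1|,\qquad
\partial_\kappa X=\frac1{2(u^2-1)},
\]
and therefore
\[
d(\kappa H)=(u^2-1)\,dX-\tfrac12\big(1+\log|u^2-1|\big)\,d\kappa .
\]
Let $t\ne1$ vary. The function $X$ takes the same value at $t$ and at $\hat t$.
Since $\partial_uX(t)=0$, the differential of this value is
$d\kappa/(2(t^2-1))$. Subtracting the identities for $u=t$ and $u=\hat t$, we
obtain
\begin{equation}\label{dJ}
\frac{dJ}{d\kappa}=\frac12\big(1-\sigma+\log|\sigma|\big),\qquad
\sigma=\frac{\hat t^{\,2}-1}{t^2-1}.
\end{equation}

For $t>1$ we have $\hat t<-1$, so $\sigma>0$ and the right side of \eqref{dJ} is
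non-positive. Hence $J(t_b)\le J(1)<0$.

For $t<1$ we have $\hat t<-5/4$, so $\sigma<-9/16$. As $\log(9/16)>-1$, the
right side of \eqref{dJ} exceeds $1/4$. Hence $J(t_a)$ increases strictly from
$J(1)<0$ to $+\infty$ as $\kappa$ goes from $1$ to $\infty$, that is, as
$\alpha$ goes from $0$ to $1/2$.
\end{proof}

\begin{remark}
Thus $\alpha_c=\frac12(1-1/K(t_c))$, where $t_c$ is the only positive zero of
$J$. One finds $t_c\approx0.551$ and $\alpha_c\approx0.258$, which agrees to
three digits with the value reported in \cite{MS2}. These approximations play no
role in the proofs.
\end{remark}

\subsection{The zeros on the real line}

\begin{lem}\label{lem:zeros}
The function $g$ has exactly two zeros, $a_*<b_1<d_*$, and
$g'(a_*)<0<g'(d_*)$.
\end{lem}

\begin{proof}
By \eqref{dH}, $g'=3\lambda^2\re(q^2-r^2)$. In particular $g\to+\infty$ at both
ends of $\R$. Since $g(b_1)<0$, there is a zero on each side of $b_1$. It
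suffices to show that $g'>0$ at every zero to the right of $b_1$, and that
$g'<0$ at every zero to the left of it.

On $[b_1,\infty)$ the sign of $g'$ is that of $q+r=x-u_2$, which is strictly
increasing by Lemma~\ref{lem:roots}(c). So if $g'(z)\le0$ at a point $z>b_1$,
then $g$ decreases on $[b_1,z]$, and $g(z)<0$.

On $(-\infty,a_1]$ we have $|q|\le1<|r|$, so $g'<0$. On $[a_1,b_1]$ we use that
the squares of the roots of \eqref{ucubic} add up to $x^2+3$. This gives
\[
2\re(q^2-r^2)=x^2+3-3r^2 .
\]
For $x\ge0$ the right side is strictly increasing, because $r$ is negative and
increasing. For $x\le0$ it is negative. Indeed, $r<x$ gives $x^2<r^2$, and
$r(r^2-\frac32)=x(r^2-1)-\frac\kappa2<0$ gives $r^2>\frac32$. So if $g'(z)\ge0$
at a point $z<b_1$, then $g$ increases on $[z,b_1]$, and again $g(z)<0$.
\end{proof}

\subsection{The zero set in the upper half plane}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
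The statements about $a_*$ follow from Lemmas~\ref{lem:J} and \ref{lem:zeros},
since $g>0$ to the left of $a_*$ and $g<0$ on $(a_*,d_*)$.

By (V1)--(V4) and Lemma~\ref{lem:zeros}, the set $N=\{v=0\}$ is a closed
one-dimensional manifold apart from the triple point $b_2$. It has five ends,
which in cyclic order are
\[
a_*,\qquad d_*,\qquad e^{\pi i/6}\infty,\qquad e^{\pi i/2}\infty,\qquad
e^{5\pi i/6}\infty .
\]
The function $v$ is subharmonic in $\C_+$ and does not vanish on any open set.
By the maximum principle, $N$ contains no closed curve. Therefore the three arcs
that leave $b_2$ run to three different ends, forming a tree $T$. The rest of
$N$ is one arc $L$, disjoint from $T$, which joins the other two ends. Since $T$
lies on one side of $L$, those two ends are neighbors in the cyclic order.

The point $d_*$ is not an end of $T$, by Lemma~\ref{lem:measures} and the
inequality $g'(d_*)>0$. So $L$ joins $d_*$ either to $a_*$ or to
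$e^{\pi i/6}\infty$.

Suppose that $L$ ends at $a_*$. Then $L$ and $[a_*,d_*]$ enclose a bounded
domain. This domain misses $T$, so $-v$ is harmonic and negative in it. On
$(a_*,d_*)$ we have $-v=g<0$, and (V3) gives $\partial_y(-v)=-\pi\varrho\le0$.
The even extension of $-v$ is therefore superharmonic inside $L\cup\bar L$. It
is negative there and vanishes on the boundary, contrary to the minimum
principle.

Thus $L$ joins $d_*$ to $e^{\pi i/6}\infty$, and the ends of $T$ are $a_*$,
$e^{\pi i/2}\infty$ and $e^{5\pi i/6}\infty$. The domain $\Omega$ between the
two unbounded arcs of $T$ meets neither $T$ nor $L$, so $v>0$ in $\Omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} T.~Bergkvist and H.~Rullg{\aa}rd, \emph{On polynomial
eigenfunctions for a class of differential operators}, Math. Res. Lett.
\textbf{9} (2002), 153--171.

\bibitem{Be} M.~Bertola, \emph{Boutroux curves with external field: equilibrium
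measures without a variational problem}, Anal. Math. Phys. \textbf{1} (2011),
167--211.

\bibitem{BBB} J.-E.~Bj\"ork, J.~Borcea and R.~B{\o}gvad, \emph{Subharmonic
configurations and algebraic Cauchy transforms of probability measures},
in: Notions of Positivity and the Geometry of Polynomials, Birkh\"auser, 2011;
arXiv:0912.4650.

\bibitem{BK} P.~M.~Bleher and A.~B.~J.~Kuijlaars, \emph{Orthogonal polynomials
in the normal matrix model with a cubic potential}, Adv. Math. \textbf{230}
(2012), 1272--1321.

\bibitem{DHK} A.~Dea\~no, D.~Huybrechs and A.~B.~J.~Kuijlaars, \emph{Asymptotic
zero distribution of complex orthogonal polynomials associated with Gaussian
quadrature}, J. Approx. Theory \textbf{162} (2010), 2202--2224.

\bibitem{GR} A.~A.~Gonchar and E.~A.~Rakhmanov, \emph{Equilibrium distributions
and degree of rational approximation of analytic functions}, Math. USSR-Sb.
\textbf{62} (1989), 305--348.

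\bibitem{KS} A.~B.~J.~Kuijlaars and G.~L.~F.~Silva, \emph{S-curves in polynomial
external fields}, J. Approx. Theory \textbf{191} (2015), 1--37.

\bibitem{MR} A.~Mart\'{\i}nez-Finkelshtein and E.~A.~Rakhmanov, \emph{Critical
measures, quadratic differentials, and weak limits of zeros of Stieltjes
polynomials}, Comm. Math. Phys. \textbf{302} (2011), 53--111.

\bibitem{MS} A.~Mart\'{\i}nez-Finkelshtein and G.~L.~F.~Silva, \emph{Critical
measures for vector energy: global structure of trajectories of quadratic
differentials}, Adv. Math. \textbf{302} (2016), 1137--1232; arXiv:1509.06704.

\bibitem{MS2} A.~Mart\'{\i}nez-Finkelshtein and G.~L.~F.~Silva, \emph{Critical
measures for vector energy: asymptotics of non-diagonal multiple orthogonal
polynomials for a cubic weight}, Adv. Math. \textbf{349} (2019);
arXiv:1805.01748.

\bibitem{MS3} A.~Mart\'{\i}nez-Finkelshtein and G.~L.~F.~Silva, \emph{Spectral
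curves, variational problems and the hermitian matrix model with external
source}, Comm. Math. Phys. \textbf{383} (2021); arXiv:1907.08108.

\bibitem{ST} E.~B.~Saff and V.~Totik, \emph{Logarithmic Potentials with External
Fields}, Springer, 1997.

\bibitem{SS} E.~Sandier and S.~Serfaty, \emph{Vortices in the Magnetic
Ginzburg--Landau Model}, Birkh\"auser, 2007.

\bibitem{St} H.~Stahl, \emph{Orthogonal polynomials with complex-valued weight
function. I, II}, Constr. Approx. \textbf{2} (1986), 225--240, 241--251.

\bibitem{Strebel} K.~Strebel, \emph{Quadratic Differentials}, Springer, 1984.

\bibitem{VFZ} W.~Van Assche, G.~Filipuk and L.~Zhang, \emph{Multiple orthogonal
polynomials associated with an exponential cubic weight}, J. Approx. Theory
\textbf{190} (2015), 1--25.

\end{thebibliography}

\end{document}
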